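\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbf R}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\trank}{rank}
\DeclareMathOperator{\tspan}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

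\title{Ranks of one-parameter limits of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tensor of border rank $m$ in $\BC^m\ot\BC^m\ot\BC^m$ trivially has rank at
most $m^2$. We lower the exponent for all degenerations along one-parameter
subgroups, whatever their order of approximation. A limit of a tensor of rank
$m$, or of a Cartan subalgebra of $\fgl_m$, has rank $O(m^{19/10})$ if the
subgroup is multiplicative and $O(m^{21/11})$ if it is additive. The proof
shows that continuous symmetry forces subquadratic rank. For instance, every
tight tensor has rank $O(m^{15/8})$.
\end{abstract}

\maketitle

\section{Introduction}

How much can the rank of a tensor increase in a limit? Let $A,B,C$ be complex
vector spaces. The {\it rank} $\R(T)$ of $T\in A\ot B\ot C$ is the least number
of tensors $a\ot b\ot c$ whose sum is $T$. The {\it border rank} $\ur(T)$ is
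the least $r$ for which $T$ lies in the closure of the tensors of rank at most
$r$. These count the multiplications needed to compute a bilinear map exactly
and approximately.

In their study of tensors of border rank $m$ in $\BC^m\ot\BC^m\ot\BC^m$,
Landsberg and Micha{\l}ek \cite[\S 6]{LM} raised the question of how large
$\R(T)/\ur(T)$ can be. This article concerns upper bounds. A tensor of border
rank $m$ lives in a copy of $\BC^m\ot\BC^m\ot\BC^m$, so its rank is at most
$m^2$. This estimate ignores how the tensor was obtained, yet we know of no
better exponent in the literature, even for the following basic class of limits.

\begin{definition}
Let $\Gamma$ be the multiplicative group $\Gm=\BC^*$ or the additive group
$\Ga=\BC$. A nonzero tensor $T$ is a {\it $\Gamma$-limit} of $S$ if
\[
[T]=\lim_{t\to\infty}[\lambda(t)S]\quad\text{in }\BP(A\ot B\ot C)
\]
for a homomorphism of algebraic groups
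$\lambda:\Gamma\to GL(A)\times GL(B)\times GL(C)$. In either case we call $T$ a
{\it one-parameter limit} of $S$.
\end{definition}

The $\Gm$-limits are the toric degenerations. They include the monomial
degenerations of the laser method, initial forms, and passage to an associated
graded algebra. The Coppersmith--Winograd tensor arises in this way from a
tensor of minimal rank (Example \ref{ex:gr}).

We prove the following for tensors in $\BC^m\ot\BC^m\ot\BC^m$.

\begin{itemize}
\item A $\Gm$-limit of a tensor of rank at most $m$ has rank $O(m^{19/10})$,
and a $\Ga$-limit has rank $O(m^{21/11})$. The same holds for limits of a Cartan
subalgebra of $\fgl_m$ under conjugation by a one-parameter subgroup
(Theorem \ref{thm:main} and Corollary \ref{cor:limits}). This is the main result.
\item After $k$ successive one-parameter limits the rank is
$O(m^{2-11^{-k}})$ (Corollary \ref{cor:limits}).
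\item In any number of variables, every initial form of a cubic of Waring rank
$r$ has Waring rank $O(r^{19/10})$ (Corollary \ref{cor:anyformat}).
\item Every tight tensor has rank $O(m^{15/8})$ (Corollary \ref{cor:tight}).
\item If $T$ has an infinitesimal symmetry whose eigenspaces in one factor have
dimension at most $m/g$, then $\R(T)=O(m^2g^{-1/19})$
(Theorem \ref{thm:symmetry}).
\end{itemize}

These results fall short of a subquadratic bound for {\it all} tensors of
border rank $m$, because a general degeneration follows an arbitrary curve.
We explain the obstacle in \S\ref{sec:scope}.

The idea is that a limit along a subgroup is fixed by that subgroup. Where the
subgroup acts with few weights, or with short Jordan blocks, the limit is
recovered from a few points of the orbit. Everywhere else the symmetry alone
makes the rank small.

\subsection{Background and previous work}

The largest rank in $\BC^m\ot\BC^m\ot\BC^m$ is of order $m^2$, see
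\cite{BT,BM}. Ratios $\R/\ur$ approaching $\frac52$ were found in \cite{LM},
and ratios approaching $3$ by Zuiddam \cite{Z}.

The classical way to pass from border rank to rank is Bini's interpolation
\cite{Bini}, which multiplies the number of terms by about the order of
approximation. The general bound on that order is exponential \cite{LL}.
Polynomial bounds under genericity hypotheses were recently obtained by Ganesh,
Koiran and Oliveira \cite{GKO}. Interpolation beats the estimate $m^2$ only when
the order is less than $m$, and our bounds do not depend on the order.

Limits along one-parameter subgroups were singled out in algebraic complexity
by Grochow, Mulmuley and Qiao \cite{GMQ}. Limits of Cartan subalgebras are
studied in \cite{IM,Leit}, and \cite{LM} relates them to tensors of minimal
border rank.

For tight tensors see \cite[Ch.~15]{BCS} and \cite{CGLVW}. They are the source
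of the explicit tensors of large border rank in \cite{hay}. Subquadratic bounds
on {\it asymptotic} rank go back to Strassen \cite{Str}. These hold for every
tensor, including those of quadratic rank, so they do not bound the rank.

Several ingredients below are borrowed. Sharing correction terms among many
products is the principle of Pan's trilinear aggregation \cite{Pan}. Lowering
the rank of a matrix by filling in free entries is the linear algebra of index
coding \cite{BBJK}. Lemma \ref{lem:M} groups pairs of lattice points by their
sum and discards the nearby pairs, as in the nearly complete
Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{AMS}. It combines
this with the polynomial method used for non-rigidity in \cite{AW,DL}. Almost
linear hashing and the subtraction of false positives come from work on 3SUM
\cite{BDP,KPS}.

\subsection{Organization}

In \S\ref{sec:complete} we lower the ranks of many matrices at once by changing
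entries in one small set of positions. We apply this to graded tensors in
\S\ref{sec:graded}. In \S\ref{sec:nilp} we reduce nilpotent symmetries, and then
arbitrary ones, to the graded case. The main theorem is proved in
\S\ref{sec:limits}, and \S\ref{sec:scope} discusses the scope of the method.

\subsection{Notation}

Unless stated otherwise, $A,B,C$ have dimension at most $m$. All constants
implied by $O(\cdot)$ are absolute.

For a subspace $E\subset B\ot C$, let $\R(E)$ be the least number of rank one
matrices whose span contains $E$. The elements of $T(A^*)\subset B\ot C$ are the
{\it slices} of $T$, and $\R(T)=\R(T(A^*))$. A {\it restriction} of $T$ is its
image under a triple of linear maps. Rank is subadditive, does not increase
under restriction, and is at most the product of any two of the three dimensions.

A triple $X=(X_A,X_B,X_C)\in\fgl(A)\oplus\fgl(B)\oplus\fgl(C)$ acts on tensors
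by the Leibniz rule, $X.T=(X_A+X_B+X_C)T$. We call $X$ an {\it infinitesimal
symmetry} of $T$ if $X.T=0$.

Given $\BZ$-gradings $A=\bigoplus A^i$, $B=\bigoplus B^j$, $C=\bigoplus C^k$,
the summand $A^i\ot B^j\ot C^k$ has {\it weight} $i+j+k$. A tensor is
{\it graded} if all its nonzero components have the same weight. By shifting the
grading of $A$ we may take this weight to be zero. A tensor is {\it tight} if it
is graded for gradings whose weight spaces $A^i,B^j,C^k$ all have dimension at
most one.

We write $\{x\}$ for the fractional part of $x$, and $H$ for the binary entropy
function. We use the standard bound $\sum_{l\le\theta n}\binom nl\le 2^{nH(\theta)}$
for $\theta\le\frac12$.

\section{Simultaneous low rank completion}\label{sec:complete}

The identity
\[
\begin{pmatrix}0&x\\ y&0\end{pmatrix}
=\begin{pmatrix}x&x\\ y&y\end{pmatrix}-\begin{pmatrix}x&0\\ 0&y\end{pmatrix}
\]
lowers the rank of a matrix by a correction whose support does not depend on
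$x$ and $y$. If all slices of a tensor are corrected in the same positions, then
those positions are paid for only once. We need a version in which both the new
rank and the density of the positions are polynomially small.

Let $D\ge1$ and $N=2^D$. Identify $L=\{0,\dots,N-1\}$ with $\{0,1\}^D$ by binary
expansion, and let $\dist$ be the Hamming distance. Put $\rho=0.294$. Then
\begin{equation}\label{eq:entropy}
1+H(\rho)=1.8738\ldots<1.874,\qquad
2H\Big(\frac{1+\rho}2\Big)=1.8734\ldots<1.874 .
\end{equation}
Call $(\beta,\gamma)\in L\times L$ {\it near} if $\dist(\beta,\gamma)\le\rho D$,
and {\it far} otherwise. By \eqref{eq:entropy} there are at most $N^{1.874}$ near
pairs. For $\kappa\in\BZ/N$, let $F_\kappa$ be the set of far pairs with
$\beta+\gamma\equiv\kappa \pmod N$, where the sum is that of integers.

\begin{lemma}\label{lem:M}
There are matrices $M^\kappa$, $\kappa\in\BZ/N$, with rows and columns indexed by
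$F_\kappa$, such that:
\begin{enumerate}
\item $M^\kappa_{e,e}=1$ for all $e\in F_\kappa$;
\item if $e=(\beta,\gamma)$ and $e'=(\beta',\gamma')$ are distinct and
$(\beta,\gamma')$ is far, then $M^\kappa_{e,e'}=0$;
\item $\sum_\kappa\trank M^\kappa\le(D+1)N^{1.874}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=(\beta,\gamma)\in L\times L$, let $\sigma(e)\in\{0,1,2\}^D$ be the
digitwise sum of $\beta$ and $\gamma$. It determines the integer $\beta+\gamma$.
Let $u(e)$ be the set of positions $l$ with $\beta_l=1$ and $\gamma_l=0$. Write
$P(\sigma)$ for the set of positions where $\sigma$ equals $1$, and
$f(\sigma)=|P(\sigma)|$. Then $\dist(\beta,\gamma)=f(\sigma(e))$, and
$e\mapsto(\sigma(e),u(e))$ is a bijection from $L\times L$ to the set of pairs
$(\sigma,u)$ with $u\subset P(\sigma)$.

Let $e,e'\in F_\kappa$. Set $M^\kappa_{e,e'}=0$ unless $\sigma(e)=\sigma(e')$ and
$|u(e)|=|u(e')|$. If both equalities hold, put $f=f(\sigma(e))$ and set
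\[
M^\kappa_{e,e'}=\sum_{\substack{v\subset u(e)\setminus u(e')\\ f-2|v|>\rho D}}(-1)^{|v|}.
\]
When $e=e'$ the only subset is $v=\emptyset$. It occurs in the sum because $e$ is
far. This gives (1).

For (2) we may assume both equalities hold. Since $e\ne e'$, the number
$x=|u(e)\setminus u(e')|$ is positive. The strings $\beta$ and $\gamma'$ agree
outside $P(\sigma(e))$. Inside this set they agree exactly on the symmetric
difference of $u(e)$ and $u(e')$. Hence $\dist(\beta,\gamma')=f-2x$. If this
exceeds $\rho D$, the sum runs over all subsets of a nonempty set and vanishes.

For (3), note that the matrices are block diagonal, with blocks indexed by
$\sigma$ and by $|u|\in\{0,\dots,D\}$. The condition
$v\subset u(e)\setminus u(e')$ is the conjunction of a condition on $e$ and a
condition on $e'$. So a block is a sum of matrices of rank at most one, one for
each $v\subset P(\sigma)$ with $f(\sigma)-2|v|>\rho D$. It remains to count these
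pairs $(\sigma,v)$. Under the bijection above they are the pairs $(\beta,\gamma)$
in which the number of ones in $\gamma$ exceeds that in $\beta$ by more than
$\rho D$. After complementing $\beta$ they become the strings of length $2D$ with
more than $(1+\rho)D$ ones. By \eqref{eq:entropy} there are at most $N^{1.874}$
of them.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $B=\bigoplus_{\beta\in L}B_\beta$ and $C=\bigoplus_{\gamma\in L}C_\gamma$,
with $\dim B_\beta\le b$ for all $\beta$. Put
\[
W=\bigoplus_{(\beta,\gamma)\ \mathrm{near}}B_\beta\ot C_\gamma .
\]
Every $Y\in\bigoplus_{\beta+\gamma\equiv\kappa}B_\beta\ot C_\gamma$ is the sum of
an element of $W$ and a matrix of rank at most $b\trank M^\kappa$.
\end{lemma}

\begin{proof}
For $e=(\beta,\gamma)\in F_\kappa$, write the component of $Y$ in
$B_\beta\ot C_\gamma$ as $\sum_{1\le s\le b}y_{e,s}\ot z_{e,s}$, with
$y_{e,s}\in B_\beta$ and $z_{e,s}\in C_\gamma$. Let
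\[
Y'=\sum_{1\le s\le b}\ \sum_{e,e'\in F_\kappa}M^\kappa_{e,e'}\,y_{e,s}\ot z_{e',s}.
\]
Each inner sum has rank at most $\trank M^\kappa$. By Lemma \ref{lem:M}(1), the
terms with $e=e'$ add up to the far components of $Y$. By Lemma \ref{lem:M}(2),
the other terms lie in $W$. Thus $Y-Y'\in W$.
\end{proof}

\section{Ranks of graded tensors}\label{sec:graded}

\begin{theorem}\label{thm:graded}
Let $T\in A\ot B\ot C$ be graded and let $g\ge1$. Suppose that in one of the three
factors every weight space has dimension at most $m/g$. Then
$\R(T)=O(m^2g^{-1/8})$.
\end{theorem}

\begin{proof}
We may assume that the factor is $B$, that $T$ has weight zero, and that $g\ge2$.
Choose $N=2^D$ with $N\le g<2N$. We first prove the following.

\smallskip
{\it Claim. Every sum $B'$ of weight spaces of $B$ contains a sum $B''$ of weight
spaces such that $\dim B''\ge\frac12\dim B'$ and the component $T''$ of $T$ in
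$A\ot B''\ot C$ has rank at most $66(D+1)m^2N^{-0.126}$.}
\smallskip

Choose $\xi,\eta,\zeta\in\BR/\BZ$ independently and uniformly. Label the weights by
\[
\beta(j)=\lfloor N\{\xi j+\eta\}\rfloor,\qquad
\gamma(k)=\lfloor N\{\xi k+\zeta\}\rfloor,\qquad
\kappa(i)=\lfloor N\{\eta+\zeta-\xi i\}\rfloor .
\]
Each $\kappa(i)$ is uniform in $L$. Each pair $(\beta(j),\gamma(k))$ is uniform in
$L\times L$, and so is $(\beta(j),\beta(j'))$ for $j\ne j'$. Moreover,
\begin{equation}\label{eq:hash}
i+j+k=0\ \Longrightarrow\ \beta(j)+\gamma(k)\equiv\kappa(i)\ \text{or}\
\kappa(i)-1\pmod N .
\end{equation}
Let $B_\beta\subset B'$ and $C_\gamma\subset C$ be the sums of the weight spaces
with labels $\beta$ and $\gamma$.

Call $\beta$ {\it heavy} if $\dim B_\beta>16m/N$. With $d=\dim B'$, the
expectation of $\sum_\beta(\dim B_\beta)^2$ is at most $dm/N+d^2/N\le 2dm/N$. So
the total dimension of the heavy spaces $B_\beta$ has expectation at most $d/8$.
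It exceeds $d/2$ with probability at most $\frac14$.

Next consider
\[
Z=\sum_{(\beta,\gamma)\ \mathrm{near}}\dim B_\beta\dim C_\gamma
+\frac{16m}N\sum_i\dim A^i\,\big(\trank M^{\kappa(i)}+\trank M^{\kappa(i)-1}\big).
\]
By the count of near pairs and Lemma \ref{lem:M}(3), the expectation of $Z$ is at
most
\[
\frac{m^2}{N^2}N^{1.874}+\frac{32m^2}{N^2}(D+1)N^{1.874}\le33(D+1)m^2N^{-0.126}.
\]
Thus $Z$ exceeds twice this bound with probability at most $\frac12$. Fix
$\xi,\eta,\zeta$ for which neither of the two events occurs, and let $B''$ be the
sum of the $B_\beta$ that are not heavy.

Write $T''=\sum_a a\ot Y_a$, where $a$ runs over a homogeneous basis of $A$. If
$a\in A^i$, then \eqref{eq:hash} splits $Y_a$ into two matrices to which
Lemma \ref{lem:complete} applies, with $b=16m/N$ and $\kappa=\kappa(i)$ or
$\kappa(i)-1$. The space $W\subset B''\ot C$ is the same for all $a$, and it has a
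basis of rank one matrices. Hence $\R(T'')\le Z$, which proves the claim.

Apply the claim $D$ times, each time to the sum of the weight spaces not yet used.
What remains of $B$ has dimension at most $m/N$. Therefore
\[
\R(T)\le66D(D+1)m^2N^{-0.126}+m^2/N=O(m^2g^{-1/8}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
Every tight tensor in $\BC^m\ot\BC^m\ot\BC^m$ has rank $O(m^{15/8})$.
\end{corollary}

\begin{example}
For arbitrary scalars $x_{jk}$, the tensor
\begin{equation}\label{eq:conv}
\sum_{0\le j,k<n}x_{jk}\,a_{j+k}\ot b_j\ot c_k
\end{equation}
is tight. So a convolution of length $n$ in which each of the $n^2$ products
carries its own coefficient needs only $O(n^{15/8})$ nonscalar multiplications.
\end{example}

\section{Tensors with an infinitesimal symmetry}\label{sec:nilp}

\subsection{Nilpotent symmetries}

Throughout this subsection $X_A,X_B,X_C$ are nilpotent and $X.T=0$. Decompose the
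three spaces into Jordan blocks. Identify a block of size $\ell$ with the
polynomials of degree less than $\ell$, on which $X$ acts by differentiation. We
use the variables $x,y,z$ for blocks of $A,B,C$. The component of $T$ on a triple
of blocks is then a polynomial $P(x,y,z)$ killed by
$\partial_x+\partial_y+\partial_z$, that is,
\begin{equation}\label{eq:transl}
P(x+s,y+s,z+s)=P(x,y,z)\quad\text{for all }s\in\BC .
\end{equation}
Any projection of $T$ to sums of Jordan blocks is again annihilated by $X$.

\begin{proposition}\label{prop:alllong}
Let $g$ be a positive integer. If all Jordan blocks in all three factors have size
at least $g$, then $\R(T)=O(m^2g^{-1/8})$.
\end{proposition}

\begin{proof}
On a block of size $\ell$, evaluation at the points
\[
\theta+i,\qquad \theta\in\{0,g,\dots,(\lceil\ell/g\rceil-1)g\},\quad 0\le i<g,
\]
is injective. Let $\mathcal A$ be the set of pairs (block of $A$, $\theta$). Since
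$\lceil\ell/g\rceil\le2\ell/g$, we have $|\mathcal A|\le2m/g$. Evaluation embeds
$A$ in $\BC^{\mathcal A}\ot\BC^g$. Do the same for $B$ and $C$. These embeddings
have left inverses, so $T$ is a restriction of its image $T'$.

By \eqref{eq:transl}, the entries of $T'$ have the form
\[
P(\theta+i,\theta'+j,\theta''+k)=P\big(\theta+(i-k),\theta'+(j-k),\theta''\big).
\]
Define a larger tensor $T''$ by the right hand side, letting $i,j,k$ range over
$\BZ/2g$ and taking the representatives of $i-k$ and $j-k$ in $[-g,g)$. Then $T'$
is a restriction of $T''$, and $T''$ is invariant under the simultaneous cyclic
shift of $i,j,k$.

Grade each factor of $T''$ by giving weight $n\in\{0,\dots,2g-1\}$ to the
eigenspace of the shift with eigenvalue $\exp(\pi\sqrt{-1}\,n/g)$. By invariance,
$T''$ is the sum of three graded tensors, of weights $0$, $2g$ and $4g$. The
factors have dimension at most $4m$, and the weight spaces have dimension at most
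$4m/(2g)$. Now apply Theorem \ref{thm:graded}.
\end{proof}

Long blocks in a single factor are enough.

\begin{proposition}\label{prop:onelong}
Let $K$ be a positive integer. If in one of the three factors all Jordan blocks
have size at least $K^{10}$, then $\R(T)=O(m^2/K)$.
\end{proposition}

\begin{proof}
Say the factor is $A$. Call a block of $B$ or $C$ {\it short} if its size is less
than $K^8$, {\it long} if its size is at least $K^9$, and {\it medium} otherwise.
After splitting $T$ into nine components, we may assume that all blocks of $B$ are
of one kind, and likewise for $C$.

Case 1) Neither kind is short. Apply Proposition \ref{prop:alllong} with $g=K^8$.

Case 2) Neither kind is long. The operators $X_A,X_B,X_C$ commute on
$A\ot B\ot C$, so
\[
X_A^{2K^9}T=(X_B+X_C)^{2K^9}T=0 .
\]
Thus $T\in\ker(X_A^{2K^9})\ot B\ot C$. The space $A$ has at most $m/K^{10}$
blocks, so this kernel has dimension at most $2m/K$. Hence $\R(T)\le2m^2/K$.

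Case 3) One kind is long and the other short. Say the blocks of $C$ are short.
Then $(X_A+X_B)^{K^8}$ kills $T$, and hence every element of
$T(C^*)\subset A\ot B$. Consider the component $Q(x,y)$ of such an element on a
pair of blocks of sizes $\ell,\ell'$. As $(\partial_x+\partial_y)^{K^8}Q=0$, there
are polynomials $Q_s$ with
\[
Q(x,y)=\sum_{0\le s<K^8}x^sQ_s(x-y).
\]
Identify the two blocks with the functions on the integers $0\le x<\ell$ and
$0\le y<\ell'$. On this range, any function of $x-y$ is a linear combination of
the functions $\omega^{x-y}$ with $\omega^{\ell+\ell'}=1$. So every such $Q$ lies
in the span of the $K^8(\ell+\ell')$ rank one matrices
$x^s\omega^x\cdot\omega^{-y}$. Both $A$ and $B$ have at most $m/K^9$ blocks.
Summing over the pairs of blocks gives
$\R(T)\le K^8\cdot2m\cdot m/K^9=2m^2/K$.
\end{proof}

\subsection{Arbitrary symmetries}

\begin{theorem}\label{thm:symmetry}
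Suppose that $X.T=0$ and that every eigenspace of $X_A$ has dimension at most
$m/g$, where $g\ge1$. Then $\R(T)=O(m^2g^{-1/19})$.
\end{theorem}

\begin{proof}
The semisimple and nilpotent parts of $X$ both annihilate $T$. The eigenvalues of
$X_A,X_B,X_C$ generate a free abelian subgroup of $\BC$. Choose a homomorphism
from it to $\BZ$ that is injective on the eigenvalues of $X_A$. This makes $T$
graded, and the weight spaces of $A$ are the generalized eigenspaces of $X_A$.

Let $K=\lfloor g^{1/19}\rfloor$, and let $A_1$ be the sum of the generalized
eigenspaces of dimension at most $m/K^8$. There are at most $K^8$ other
eigenvalues, and they have at most $K^8m/g$ Jordan blocks in all. Let $A_2$ be the
sum of those blocks that have size less than $K^{10}$, and $A_3$ the sum of the
rest. Then $\dim A_2\le K^{18}m/g\le m/K$.

The components of $T$ in $A_s\ot B\ot C$ have rank $O(m^2/K)$. For $s=1$ use
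Theorem \ref{thm:graded}. For $s=2$ use the bound on $\dim A_2$. For $s=3$ apply
Proposition \ref{prop:onelong} to the nilpotent part of $X$.
\end{proof}

\begin{remark}
Some hypothesis on the eigenspaces is needed. The abelian tensors of border rank
about $m^2/8$ or more constructed in \cite[\S 5]{LM} are nontrivially graded, but
each factor has a weight space of dimension at least $m/2$.
\end{remark}

\section{Limits along one-parameter subgroups}\label{sec:limits}

\subsection{Homogeneous components}

\begin{proposition}\label{prop:component}
Let $A,B,C$ be $\BZ$-graded and let $\R(S)\le r$, where $1\le r\le m^2$. Then the
component $T$ of $S$ of any given weight satisfies
\[
\R(T)=O\big(m^2(r/m^2)^{1/10}\big).
\]
\end{proposition}

\begin{proof}
We may assume that the weight is zero. Put $K=(m^2/r)^{1/10}$ and $g=K^8$. Call a
weight space {\it large} if its dimension exceeds $m/g$. Let $A',B',C'$ be the
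sums of the large weight spaces, and $A'',B'',C''$ the sums of the others. By
Theorem \ref{thm:graded}, the components of $T$ in
\[
A''\ot B\ot C,\qquad A'\ot B''\ot C,\qquad A'\ot B'\ot C''
\]
have rank $O(m^2/K)$. So we may replace $S$ by its projection to
$A'\ot B'\ot C'$. Each factor now has at most $g$ nonzero weight spaces.

Let $S_{ijk}$ be the component of $S$ in $A^i\ot B^j\ot C^k$. Its rank is at most
the product of the two smallest of the three dimensions, and hence at most
$(\dim A^i\dim B^j\dim C^k)^{2/3}$. H\"older's inequality gives
$\sum_i(\dim A^i)^{2/3}\le g^{1/3}m^{2/3}$, and similarly for $B$ and $C$. Thus
\begin{equation}\label{eq:holder}
\sum_{i,j,k}\R(S_{ijk})\le gm^2 .
\end{equation}

Let $p=\lceil3K^9\rceil$. Choose $\xi\in\BR/\BZ$ uniformly and put
$\varphi(n)=\lfloor p\{\xi n\}\rfloor$. Say that $(i,j,k)$ is {\it accepted} if
$\varphi(i)+\varphi(j)+\varphi(k)$ is congruent to $0$, $-1$ or $-2$ modulo $p$.
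We have
\[
0\le p\big(\{\xi i\}+\{\xi j\}+\{\xi k\}\big)-\big(\varphi(i)+\varphi(j)+\varphi(k)\big)<3 .
\]
So every triple with $i+j+k=0$ is accepted. Any other triple is accepted only if
$\xi(i+j+k)$ lies in $[-2/p,3/p)$ modulo $1$, which has probability at most $5/p$.
By \eqref{eq:holder} we can fix $\xi$ so that the sum of the accepted $S_{ijk}$
with $i+j+k\ne0$ has rank at most $5gm^2/p$.

For a $p$-th root of unity $\omega$, let $S_\omega$ be obtained from $S$ by
multiplying the weight $n$ space of each factor by $\omega^{\varphi(n)}$, for all
$n$. Then $\R(S_\omega)\le r$. The sum of all accepted $S_{ijk}$ equals
\[
\frac1p\sum_{\omega^p=1}(1+\omega+\omega^2)S_\omega ,
\]
so it has rank at most $pr$. We conclude that
$\R(T)\le pr+5gm^2/p=O(m^2/K)$.
\end{proof}

\subsection{The main theorem}

The following statement covers limits of tensors and limits of linear spaces at the
same time.

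\begin{theorem}\label{thm:main}
Let $\Gamma=\Gm$ or $\Ga$ act linearly and algebraically on $B$ and $C$, which
have dimension at most $m$. Let $U\subset B\ot C$ be spanned by $r$ matrices of
rank at most one, where $1\le r\le m^2$. Let $E\subset\tspan(\Gamma\cdot U)$ be a
$\Gamma$-stable subspace of dimension at most $m$. Then
\[
\R(E)=\begin{cases}
O\big(m^2(r/m^2)^{1/10}\big)&\text{if }\Gamma=\Gm,\\[2pt]
O\big(m^2(r/m^2)^{1/11}\big)&\text{if }\Gamma=\Ga .
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $A=E^*$ with the dual action, and let $T\in A\ot B\ot C$ represent the
inclusion of $E$. Then $T$ is $\Gamma$-invariant and $\R(T)=\R(E)$.

Suppose $\Gamma=\Gm$. The action grades the three spaces, and
$\tspan(\Gamma\cdot U)=\bigoplus_n\pi_n(U)$, where $\pi_n$ is the projection of
$B\ot C$ to weight $n$. Write $T=\sum_a a\ot Y_a$ in a homogeneous basis of $A$.
If $a$ has weight $i$, then $Y_a$ has weight $-i$, so $Y_a=\pi_{-i}(Y'_a)$ for
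some $Y'_a\in U$. The tensor $S=\sum_a a\ot Y'_a$ has rank at most $r$, and its
component of weight zero is $T$. Apply Proposition \ref{prop:component}.

Suppose $\Gamma=\Ga$. The action is $\exp(tX)$ with $X_A,X_B,X_C$ nilpotent, and
$X.T=0$. Let $K=\lfloor(m^2/r)^{1/11}\rfloor$. Write $B=B'\oplus B''$, where $B'$
is the sum of the Jordan blocks of size less than $K^{10}$ and $B''$ is the sum of
the others. Write $C=C'\oplus C''$ in the same way. By
Proposition \ref{prop:onelong}, the components of $T$ in $A\ot B''\ot C$ and in
$A\ot B'\ot C''$ have rank $O(m^2/K)$.

Let $\pi$ be the projection of $B\ot C$ to $B'\ot C'$. If $Y$ is one of the $r$
matrices spanning $U$, then $\pi(\exp(tX)Y)$ has rank at most one for every $t$.
It is a polynomial in $t$ of degree less than $2K^{10}$, so all its values lie in
the span of $2K^{10}$ of them. The slices of the remaining component of $T$ lie in
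$\pi(\tspan(\Gamma\cdot U))$. That component therefore has rank at most
$2K^{10}r\le2m^2/K$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:limits}
Let $S\in\BC^m\ot\BC^m\ot\BC^m$ have rank at most $m$.
\begin{enumerate}
\item Every $\Gm$-limit of $S$ has rank $O(m^{19/10})$, and every $\Ga$-limit of
$S$ has rank $O(m^{21/11})$.
\item The same bounds hold for $\R(E)$, where $E$ is a limit in the Grassmannian
$G(m,\fgl_m)$ of the conjugates of a Cartan subalgebra under a subgroup of $GL_m$
isomorphic to $\Gm$ or $\Ga$.
\item A tensor obtained from $S$ by $k$ successive one-parameter limits has rank
$O(m^{2-11^{-k}})$, with a constant independent of $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
A limit along $\Gamma$ is fixed by $\Gamma$. In (1), let $U$ be the span of $m$
rank one matrices that contains $S(A^*)$. For a limit $T$, the space $E=T(A^*)$ is
$\Gamma$-stable. It lies in $\tspan(\Gamma\cdot U)$, because the slices of every
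$\lambda(t)S$ do. Apply Theorem \ref{thm:main} with $r=m$. In (2), let $U$ be the
Cartan subalgebra, which is spanned by $m$ rank one idempotents.

For (3), let $x_km^2$ be the rank after $k$ steps, so that $x_0\le1/m$ and
$x_k\le 1$. The argument for (1), with $r=x_km^2$, gives
$x_{k+1}\le c\,x_k^{1/11}$ for an absolute constant $c\ge1$. By induction,
$x_k\le c^{11/10}m^{-11^{-k}}$.
\end{proof}

\begin{example}\label{ex:gr}
Give the algebra $\BC^m$ any multiplicative filtration indexed by $\BZ$. After a
splitting of the filtration is chosen, the structure tensor of the associated
graded algebra is a $\Gm$-limit of that of $\BC^m$. It has border rank $m$, and
its rank is $O(m^{19/10})$. This applies to
$\BC[x_1,\dots,x_n]/\mathrm{in}_w(I)$, where $I$ is the ideal of any $m$ distinct
points and $w$ is any vector of positive integer weights.

For instance, take the vertices and the center of a regular simplex in $\BR^q$,
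with all weights equal to one. The graded algebra has Hilbert function $(1,q,1)$
and a nondegenerate product in degree one. Its structure tensor is the
Coppersmith--Winograd tensor.
\end{example}

For $\Gm$-limits the dimensions of the ambient spaces play no role.

\begin{corollary}\label{cor:anyformat}
Let $A,B,C$ have arbitrary finite dimensions. Every $\Gm$-limit of a tensor of
rank $r$ has rank $O(r^{19/10})$. Every initial form, with respect to integer
weights, of a cubic form of Waring rank $r$ has Waring rank $O(r^{19/10})$.
\end{corollary}

\begin{proof}
The limit $T$ has border rank at most $r$. So the smallest subspaces $A_0,B_0,C_0$
with $T\in A_0\ot B_0\ot C_0$ have dimension at most $r$. They are $\Gm$-stable
and therefore admit equivariant projections. Applying these projections exhibits
$T$ as a $\Gm$-limit of a tensor of rank at most $r$ in $A_0\ot B_0\ot C_0$. Now
use Corollary \ref{cor:limits}(1) with $m=r$.

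Viewed as a tensor, an initial form of a cubic is a $\Gm$-limit of the cubic. It
is therefore a sum of $O(r^{19/10})$ products of three linear forms, and each such
product is a sum of four cubes.
\end{proof}

\section{The scope of the method}\label{sec:scope}

\subsection{Arbitrary degenerations}

Let $S(t)=\sum_{d=0}^eS_dt^d$ be a polynomial curve in $\BC^m\ot\BC^m\ot\BC^m$
that has rank at most $m$ for infinitely many $t$. Let $\lambda$ be a
multiplicative one-parameter subgroup, and suppose
$T=\lim_{t\to0}\lambda(t)S(t)$. Then $T$ is the sum over $d$ of the components of
weight $-d$ of the tensors $S_d$. Interpolation gives $\R(S_d)\le(e+1)m$. So for
$e<m$, Proposition \ref{prop:component} yields
\[
\R(T)=O\big((e+1)^{11/10}m^{19/10}\big),
\]
whatever the weights of $\lambda$ are. Every tensor of border rank $m$ has such a
presentation, but we have no useful control on $e$. The reason is that an
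arbitrary curve, unlike a subgroup, need not leave a symmetry of the limit to
which Theorem \ref{thm:symmetry} applies.

\begin{question}
Is there $\delta>0$ such that every tensor of border rank $m$ in
$\BC^m\ot\BC^m\ot\BC^m$ has rank $O(m^{2-\delta})$?
\end{question}

\subsection{The exponents}

We have not tried to optimize the exponents. However, a parameter count shows that
the one in Theorem \ref{thm:main} for $\Gamma=\Gm$ and $r=m$ cannot be brought
close to $1$.

Let $m=8u^3$. In \eqref{eq:conv}, keep only the indices $j=(j_1,j_2,j_3)$ and
$k=(k_1,k_2,k_3)$ that have three digits in base $2u$, all less than $u$. Each of
the at most $m$ coordinate slices is a homogeneous component of a matrix of rank
at most one, so their span satisfies the hypotheses of Theorem \ref{thm:main}.
Substitute
\[
a_{j+k}\mapsto a_{(j_1+k_1,\,j_3+k_3)\bmod u},\qquad
b_j\mapsto b_{(j_1,j_2)},\qquad c_k\mapsto c_{(k_2,k_3)} .
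\]
As the $x_{jk}$ vary, this produces every tensor in $(\BC^{u^2})^{\ot3}$. So the
rank can be at least $u^4/3=m^{4/3}/48$.

Theorem \ref{thm:main} uses only that a limit is fixed by the subgroup and lies in
the span of the orbit. A bound below $m^{4/3}$ for $\Gm$-limits would have to use
more.

\end{document}
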